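# Conformal spin chain: exact equations for the $N$-reggeon ground state and its Casimir energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy $E_N$ of Lipatov's $SL(2,\mathbb C)$ spin chain for every even length $N\ge4$. This energy fixes the intercept of the pomeron made of $N$ reggeized gluons in multicolour QCD. Reflection positivity shows that the ground state eigenvalues of the Baxter operators have no zeros in a strip. They are therefore the unique solution of a closed system of integral equations, in which $N$ is a parameter. From these equations we prove that $NE_N\to-3\pi^2/8$. Thus the intercept is $1+\frac{3\pi^2}{16}\frac{\bar\alpha_s}{N}+o(1/N)$, which corresponds to the central charge $9/2$.

## 1 Introduction

Chicherin, Derkachov and Isaev [1] built the R-operator of the conformal algebra from elementary intertwining operators and derived from it the Hamiltonian of an integrable chain. In two dimensions, for a special representation, this is Lipatov's Hamiltonian [2]. The closed chain with $N$ sites describes the compound states of $N$ reggeized gluons [3] at large $N_c$. Its ground state energy $E_N$ gives the intercept
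$$
j_N=1-\tfrac12\bar\alpha_sE_N,\qquad \bar\alpha_s=\alpha_sN_c/\pi. \tag{1.1}
$$

For $N=2$ one has the BFKL value $E_2=-8\log2$ [4]. For general $N$, Derkachov, Korchemsky and Manashov [5] constructed the Baxter Q-operator and the separated variables. The resulting quantization conditions involve a differential equation of order $N$ and do not single out the ground state. They have been solved numerically for $N\le8$ [6, 7], and other conditions led to a different ground state at $N=4$ [8]. The data of [7] suggest that $E_N$ decays like $1/N$, but the coefficient has remained unknown.

We solve the ground state problem for all even $N$. The Hamiltonian $H$ and the spaces $\mathcal H_\nu$ on which it acts are defined in Section 2, and $E_N$ is the infimum of its spectrum over all $\nu\in\mathbb R$. Put $s(\lambda)=1/(2\cosh\pi\lambda)$ and let $*$ denote convolution on $\mathbb R$.

**Theorem.** *Let $N\ge4$ be even.*

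*(i) $E_N$ is a simple eigenvalue of $H$ in $\mathcal H_0$. The eigenfunction has conformal spin zero and is invariant under cyclic and mirror permutations.*

*(ii) The system*
$$
T_m(\lambda)=\Big(\tanh\frac{\pi\lambda}{2}\Big)^{N\delta_{m0}}\exp\big[s*\log(1+T_{m+1}T_{m-1})\big](\lambda),\qquad m\in\mathbb Z, \tag{1.2}
$$
*has exactly one continuous non-negative solution such that*
$$
T_m(\lambda)\sim2|a|\log|a|\quad\text{as }|a|\to\infty,\qquad a=\tfrac m2+i\lambda. \tag{1.3}
$$
*In terms of this solution,*
$$
E_N=-\frac\pi2\int_{-\infty}^{\infty}\frac{\cosh\pi\lambda}{\sinh^2\pi\lambda}\,\log\big(1+T_0T_2\big)\,d\lambda. \tag{1.4}
$$

*(iii) As $N\to\infty$,*
$$
E_N=-\frac{3\pi^2}{8N}+o\Big(\frac1N\Big),\qquad j_N=1+\frac{3\pi^2}{16}\,\frac{\bar\alpha_s}{N}+o\Big(\frac1N\Big). \tag{1.5}
$$

The route from functional relations to integral equations and then to dilogarithms is due to Al. Zamolodchikov and to Klümper and Pearce [9]. Similar equations have been proposed for fishnet graphs [10]. Such derivations usually assume that the eigenvalues have no zeros in a strip. Here this property is proved. The kernels of the reggeon Q-operators are complex, so no pointwise positivity is available. We show instead that $Q^\dagger Q$ is reflection positive for every value of the spectral parameter in the strip.

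The paper is organized as follows.

In Section 2 we define the Hamiltonian and prove that its ground state is unique and strictly reflection positive. The method comes from the theory of quantum antiferromagnets [11].

In Section 3 we study the Q-operators of [5]. One Möbius change of variable gives both their commutativity and the absence of zeros. Two intertwining relations of the type used in [1] then give the Baxter equations, with the same polynomial in both sectors.

In Section 4 we derive the functional relations and prove (i) and (ii). In Section 5 we prove (iii). Appendices A and B contain the analytic estimates.

## 2 The reggeon Hamiltonian

### 2.1 Definitions

Let $N=2n\ge4$. At zero momentum transfer the gluon momenta can be written as $k_j=y_{j+1}-y_j$, where $y_j\in\mathbb C$ and $j\in\mathbb Z/N$. We put $e(w)=w/|w|$. For a translation invariant function $F(y)$, homogeneous of degree $2-2N$, the integral
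$$
\int'F=\int F\;\delta\big(\log|y_i-y_l|\big)\prod_{j\ne i}d^2y_j
$$
does not depend on the pair $i\ne l$.

Let $\mathcal H_\nu$ be the space of translation invariant functions with $u(ty)=t^{1-N+2i\nu}u(y)$ for $t>0$ and $\|u\|^2=\int'|u|^2<\infty$. It is an $L^2$ space on the sphere $\mathbb S$ of configurations modulo translations and dilatations. The usual reggeon wave function is $u/\prod|k_j|$. Let $\mathcal D_\nu$ consist of the smooth elements that vanish near the set $\mathcal Z\subset\mathbb S$ where some $k_j=0$.

The Hamiltonian is $H=\sum_jh_j$, where $h_j$ is one half of Lipatov's pair Hamiltonian:
$$
h_j=\log|k_{j-1}k_j|+\tfrac12\big(U_j\Lambda_jU_j^{-1}+U_j^{-1}\Lambda_jU_j\big),\qquad U_j=\frac{e(k_{j-1})}{e(k_j)},\quad\Lambda_j=\log\Big(-\frac{\Delta_j}4\Big)+2\gamma_E. \tag{2.1}
$$
Here $\Delta_j$ is the Laplacian in $y_j$. Equivalently, for any $\rho>0$,
$$
(h_ju)(y)=\log\frac{|k_{j-1}k_j|}{\rho^2}\,u(y)+\int\frac{d^2w}{\pi|w|^2}\Big[\mathbf 1_{|w|<\rho}\,u(y)-\cos\big(\vartheta(y_{j-1})-\vartheta(y_{j+1})\big)\,u(y)\big|_{y_j\to y_j+w}\Big], \tag{2.2}
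$$
where $\vartheta(x)=\arg\frac{y_j+w-x}{y_j-x}$.

The Hamiltonian commutes with rotations of the plane and with four further operations:

- the shift $S:y_j\to y_{j+1}$;
- the mirror $R:y_j\to y_{-j}$;
- the reflection $\sigma:y_j\to\bar y_j$;
- complex conjugation $C$.

We also have
$$
H=\tfrac12(H_++RH_+R),\qquad H_+=\sum_j\big(\log|k_j|^2+U_j\Lambda_jU_j^{-1}\big),\qquad RH_+R=CH_+C. \tag{2.3}
$$

The following lemma is proved in Appendix A.

**Lemma 1.** *$H$ is essentially self-adjoint on $\mathcal D_\nu$, and also on the subspace of functions vanishing near $y_0=y_n$. Its closure is bounded below and has compact resolvent. Its domain contains the Sobolev $H^1$ functions supported away from $\mathcal Z$, and (2.2) holds for them.*

### 2.2 Reflection positivity

Cut the polygon at $y_0$ and $y_n$. For fixed $y_0,y_n$, regard $u$ as the kernel of a Hilbert–Schmidt operator $c(y_0,y_n)$ on $L^2(\mathbb C^{n-1})$. Its first argument is $(y_1,\dots,y_{n-1})$ and its second is $(y_{-1},\dots,y_{1-n})$. We identify $u$ with the field $c$. For $c\in\mathcal H_0$ we write $c\ge0$ if the operators $c(y_0,y_n)$ are almost everywhere positive semidefinite. These fields form a self-dual cone.

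**Proposition 1.** *$E_N$ is a simple eigenvalue of $H$ in $\mathcal H_0$. The eigenvector $\Omega$ can be chosen so that $\Omega\ge0$, and then $\Omega(y_0,y_n)$ is injective almost everywhere. It is fixed by rotations and by $R,\sigma,C$. Moreover $S\Omega=\omega\Omega$ with $\omega=\pm1$.*

**Proof.** *Step 1: reflection.* Write $\mathcal E[c]=\langle c,Hc\rangle$. Let $c\in\mathcal D_\nu$ vanish near $y_0=y_n$, and take $\rho=|y_0-y_n|$ in (2.2).

Consider first the terms of $\mathcal E[c]$ that do not displace $y_0$ or $y_n$. They have the form $\operatorname{tr}W(cc^\dagger+c^\dagger c)$, where $W$ is a real symmetric operator on one half of the polygon. They equal the average of the same terms for $|c|$ and $|c^\dagger|$.

A displacement of $y_0$ or $y_n$ contributes $-\frac12\sum_\pm\operatorname{Re}\operatorname{tr}(c^\dagger\Theta^{\pm1}c'\Theta^{\mp1})$. Here $c'$ is the value of $c$ after the displacement, and $\Theta$ is multiplication by $e^{i\vartheta}$ at the neighbouring vertex. Polar decomposition and the Schwarz inequality give, as in [11],
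$$
2\operatorname{Re}\operatorname{tr}(c^\dagger\Theta c'\Theta^{-1})\le\operatorname{tr}(|c|\,\Theta\,|c'|\,\Theta^{-1})+\operatorname{tr}(|c^\dagger|\,\Theta\,|c'^\dagger|\,\Theta^{-1}).
$$

The fields $|c|$ and $|c^\dagger|$ lie in $\mathcal H_0$, have the norm of $c$, and are supported away from $\mathcal Z$. They also belong to $H^1$. For derivatives in the interior variables this follows from $\|\partial|c^\dagger|\|_2=\|\partial c\|_2$ and its adjoint version. For $y_0,y_n$ it follows from the inequality $\||c|-|c'|\|_2\le\sqrt2\|c-c'\|_2$ of [12]. Therefore
$$
\mathcal E[c]\ge\tfrac12\big(\mathcal E[|c|]+\mathcal E[|c^\dagger|]\big). \tag{2.4}
$$
By lower semicontinuity, (2.4) extends to the form domain. Hence the infimum $E_N$ is attained at $\nu=0$, and it is an eigenvalue by Lemma 1.

*Step 2: the resolvent.* Let $G=(H+\mu)^{-1}$ on $\mathcal H_0$, with $\mu>-E_N$. For $f\ge0$, the field $Gf$ is Hermitian and is the unique minimizer of $\mathcal E[c]+\mu\|c\|^2-2\operatorname{Re}\langle f,c\rangle$. Replacing a Hermitian $c$ by $|c|$ does not increase this functional, so $Gf\ge0$. The same holds for $2\times2$ matrices of fields, with $G$ acting entrywise, because an extra index does not affect Step 1.

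Let $X\ge0$ be a ground state, and let $\Pi(y_0,y_n)$ project onto the closure of its range. Take an injective field $Y\ge0$ and put $Z=X^{1/2}WY^{1/2}$ with $\|W\|\le1$. The matrix $\begin{pmatrix}X&Z\\Z^\dagger&Y\end{pmatrix}$ is positive, and so is its image under $G$. The upper left entry of the image is a multiple of $X$, so $(1-\Pi)GZ=0$. These $Z$ span a dense subspace of $\Pi\mathcal H_0$. Thus left multiplication by $\Pi$ commutes with $H$.

*Step 3: $\Pi$ is a constant.* Suppose that, for some $m\le n$, the projection $\Pi=\Pi(y_0,y_m)$ acts only on $y_1,\dots,y_{m-1}$. This holds for $m=n$. Take $u,v\in\mathcal D_0$ on whose supports $\arg k_m$ takes disjoint sets of values, and consider the identity $\langle u,\Pi Hv\rangle=\langle Hu,\Pi v\rangle$.

Only $h_m$ and $h_{m+1}$ contribute, since the other terms do not change $k_m$. The term $h_{m+1}$ acts on $y_{m+1}$ and commutes with $\Pi$. So the identity holds for $h_m$ alone. Comparing kernels gives, almost everywhere,
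$$
\Pi(y_0,y)\cos\big(\vartheta(y_{m-1})-\vartheta(y_{m+1})\big)=\cos\big(\vartheta(y_{m-1})-\vartheta(y_{m+1})\big)\,\Pi(y_0,y+w).
$$
If $m=1$, then $\Pi$ is a scalar independent of $y_1$. By translation invariance it is constant.

If $m>1$, let $g(y)$ be multiplication by $e(y-y_{m-1})$. Varying $y_{m+1}$, we find that both operators $\Pi_\pm=g(y)^{\pm1}\Pi(y_0,y)g(y)^{\mp1}$ are independent of $y$. Hence $g(y)^2\Pi_-g(y)^{-2}=\Pi_+$, and letting $y\to\infty$ gives $\Pi_+=\Pi_-$. This operator commutes with all the $g(y)^2$, which generate all bounded functions of $y_{m-1}$. So $\Pi$ is independent of $y_m$ and diagonal in $y_{m-1}$. This is the hypothesis for $m-1$.

*Step 4: conclusion.* We have shown that every nonzero ground state $X\ge0$ is injective. The ground space is spanned by Hermitian fields. By (2.4), the positive and negative parts of such a field lie in the ground space. Their product vanishes, so one of them is zero. Thus every Hermitian ground state is definite and injective, and no two can be orthogonal. The eigenvalue is therefore simple.

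Rotations and $R,\sigma,C$ preserve the cone, so they fix $\Omega$. Finally $S\Omega=\pm\Omega$, because $\Omega$ is real. $\bullet$

## 3 Q-operators

### 3.1 Commutativity

Write $[w]^{a,b}=w^a\bar w^b$ for $a-b\in\mathbb Z$. We use the parameters
$$
a=iz+\tfrac m2,\qquad b=iz-\tfrac m2,\qquad m\in\mathbb Z,\qquad\eta=\operatorname{Im}z.
$$
Let $P(y)=\prod_je(k_j)$. The operator $Q(a,b)$ has the kernel $P(x)K(x,y)P(y)$ with respect to $\prod_j d^2y_j/\pi$, where
$$
K(x,y)=\prod_j[x_j-y_j]^{a-1,\,b}\,[x_{j-1}-y_j]^{-a-1,\,-b}. \tag{3.1}
$$
This is the Q-operator of [5], written in the variables $y_j$. The kernel shows that $Q$ commutes with $S$ and that
$$
RQ(a,b)R=SQ(-a,-b),\qquad\sigma C\,Q(a,b)\,\sigma C=Q(\bar a,\bar b),\qquad Q^\dagger=CRQRC. \tag{3.2}
$$

The next lemma is proved in Appendix B.

**Lemma 2.** *For $|\eta|<\frac12$ the kernel $|K|$ defines a bounded operator on $\mathcal H_0$. For $u\in\mathcal D_0$ and fixed $m$, the vector $Q(a,b)u\in\mathcal H_0$ is meromorphic in $z\in\mathbb C$. Its poles have order at most $N$ and lie among the points*
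$$
z=i\Big(\frac{1+|m-1|}2+k\Big),\qquad z=-i\Big(\frac{1+|m+1|}2+k\Big),\qquad k=0,1,2,\dots
$$
*Away from the poles it is polynomially bounded in every horizontal strip. Moreover,*
$$
\varepsilon^NQ(\varepsilon,\varepsilon-1)u=u-\varepsilon H_+u+O(\varepsilon^2). \tag{3.3}
$$

**Proposition 2.** *The operators $Q(a,b)$ with $|\eta|<\frac12$ commute with each other, with each other's adjoints, and with $H$.*

**Proof.** Let $Q=Q(a,b)$ and $Q'=Q(a',b')$. Put
$$
I(y_1,y_2;y_1',y_2')=\int\frac{d^2x}\pi\,[w]^{a,b}\,\overline{[w']^{a',b'}}\;\partial_x\log w\;\overline{\partial_x\log w'},\qquad w=\frac{x-y_1}{x-y_2},\quad w'=\frac{x-y_1'}{x-y_2'}.
$$
The kernels of $Q'^\dagger Q$ and $QQ'^\dagger$, from $y$ to $y'$, are respectively
$$
\prod_j\frac{I(y_j,y_{j+1};y'_j,y'_{j+1})}{|k_j||k'_j|}\qquad\text{and}\qquad\prod_j\frac{I(y'_{j+1},y'_j;y_{j+1},y_j)}{|k_j||k'_j|}. \tag{3.4}
$$
Apply to $x$ the Möbius involution that exchanges $y_1\leftrightarrow y_2'$ and $y_2\leftrightarrow y_1'$. It sends $w\to\kappa/w'$ and $w'\to\kappa/w$, where $\kappa=(y_1-y_1')/(y_2-y_2')$. Hence
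$$
I(y_1,y_2;y_1',y_2')=[\kappa]^{a,b}\,\overline{[\kappa]^{a',b'}}\;I(y_2',y_1';y_2,y_1). \tag{3.5}
$$
The factors $\kappa$ cancel around the closed chain, so $Q'^\dagger Q=QQ'^\dagger$. In particular $Q'$ is normal, and Fuglede's theorem gives $QQ'=Q'Q$.

Let $G_\varepsilon=\varepsilon^{-1}\big(1-\varepsilon^NQ(\varepsilon,\varepsilon-1)\big)$. By (3.3), (3.2) and (2.3), both $G_\varepsilon$ and $G_\varepsilon^\dagger$ tend to $H_+$ on $\mathcal D_0$. The operator $Q$ commutes with $G_\varepsilon$ and with $RG_\varepsilon R$. Hence $\langle Hv,Qu\rangle=\langle v,QHu\rangle$ for $u,v\in\mathcal D_0$. Since $\mathcal D_0$ is a core, $Q$ commutes with $H$. $\bullet$

Consequently $Q(a,b)\Omega=q(a,b)\Omega$. The formula $q=\langle\Omega,Qu\rangle/\langle\Omega,u\rangle$ continues $q$ to all $z$, with the poles and growth stated in Lemma 2.

### 3.2 Absence of zeros

**Proposition 3.** *$q(a,b)\ne0$ for every $m\in\mathbb Z$ and $|\eta|<\frac12$.*

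**Proof.** Take $Q'=Q$. Then $I$ is Hermitian in its two pairs of arguments, and (3.5) becomes
$$
I(y_1,y_2;y_1',y_2')=|\kappa|^{-4\eta}\;\overline{I(y_2,y_1;y_2',y_1')}.
$$
Apply this to the links $j=n,\dots,N-1$ in the first product of (3.4). These links become the complex conjugate mirror image of the links $j=0,\dots,n-1$, times a positive factor.

Let $\mathcal K$ be the product over $j=0,\dots,n-1$. We view it as a kernel in the interior variables, depending on the cut points $y_0,y_n,y_0',y_n'$. For rank one fields $Z=|\xi\rangle\langle\xi|$ and $Z'=|\xi'\rangle\langle\xi'|$ we obtain, up to a positive constant,
$$
\langle Z',Q^\dagger QZ\rangle=\int'_{y_0',y_n'}\int_{y_0,y_n}\Big|\frac{y_0-y_0'}{y_n-y_n'}\Big|^{4\eta}\,\big|\langle\xi',\mathcal K\xi\rangle\big|^2. \tag{3.6}
$$
Lemma 2 justifies the use of Fubini's theorem. Sums of rank one fields are dense in the cone, so $Q^\dagger Q$ preserves the cone.

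Suppose $q=0$. If $0\le Z\le\Omega$, then $\|QZ\|^2\le\langle\Omega,Q^\dagger Q\Omega\rangle=0$. Since $\Omega$ is injective, these $Z$ span a dense subspace, so $Q=0$. Then (3.6) forces $\mathcal K=0$ almost everywhere.

This is impossible. The function $I$ is the Gram kernel of a nonzero family of functions of $x$, so it does not vanish identically. It is continuous for distinct points, and by Möbius covariance its vanishing depends only on their cross-ratio. We can therefore choose the pairs $(y_j,y_j')$ successively so that no factor of $\mathcal K$ vanishes. Then $\mathcal K\ne0$ on an open set. $\bullet$

### 3.3 Baxter equations

Define
$$
T(a,b)=T_m(z)=a^Nq(a,b).
$$
For $m=\pm1$ the factor $a^N$ cancels the pole at $z=\pm i/2$. In general $T_m$ is holomorphic for $|\eta|<1+|m|/2$. From Proposition 1, (3.2) and (3.3) we get
$$
T(-a,-b)=\omega T(a,b),\qquad T(\bar a,\bar b)=\overline{T(a,b)}, \tag{3.7}
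$$
$$
T_1\big(\tfrac i2-i\varepsilon\big)=1-\varepsilon E_N+O(\varepsilon^2). \tag{3.8}
$$
For (3.8), take $u=Ru$ in the formula for $q$. Then $\langle\Omega,H_+u\rangle=\langle\Omega,Hu\rangle$.

**Proposition 4.** *There is a real even polynomial $\tau(a)=2a^N-\frac14a^{N-2}+\dots$ such that*
$$
T(a+1,b)+T(a-1,b)=\frac{\tau(a)}{a^N}\,T(a,b),\qquad T(a,b+1)+T(a,b-1)=\frac{\tau(b)}{b^N}\,T(a,b). \tag{3.9}
$$

**Proof.** Let $J(y)=\begin{pmatrix}y&-1\\y^2&-y\end{pmatrix}$ and $\partial_j=\partial/\partial y_j$. With factors ordered as $j=N,\dots,1$, put
$$
t_0(a)=\operatorname{tr}\prod\big(a+J(y_j)\partial_j\big),\qquad t_1(a)=\operatorname{tr}\prod\big(a+\partial_jJ(y_j)\big).
$$
Integration by parts exchanges $t_1(a)$ and $t_0(-a)$. We need two intertwining relations:
$$
t_1(a)\prod\partial_j=\Big(\prod\partial_j\Big)t_0(a),\qquad\Big(\prod k_j\Big)t_1(a)=t_0(a)\prod k_j. \tag{3.10}
$$
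They are the one-dimensional forms of the relations for $\mathrm S_1$ and $\mathrm S_2$ in [1]. The first is immediate. For the second, the factors of $t_0$ and $t_1$ are $L(a-1,a)$ and $L(a,a-1)$, where
$$
L(u_1,u_2)=\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}u_1&-\partial\\0&u_2\end{pmatrix}\begin{pmatrix}1&0\\-y&1\end{pmatrix}.
$$
Matrix multiplication gives $k_1L_2(a,u)L_1(v,a-1)=L_2(a-1,u)L_1(v,a)\,k_1$. Applying this to each link proves the second relation.

Now use the triangularity argument of [13]. Let $w_j=(y_j-x_j)/(y_j-x_{j-1})$. The matrix $1+J(y_j)\,\partial_j\log w_j$ has determinant one and maps $(1,x_{j-1})^T$ to $w_j^{-1}(1,x_j)^T$. The product of these matrices therefore has the eigenvalues $\prod w_j^{\pm1}$, and
$$
t_0(a)\prod w_j^a=a^N\Big(\prod w_j^{a+1}+\prod w_j^{a-1}\Big).
$$
The kernel $\hat K=a^NK$ equals $\prod_j\partial_j[w_j]^{a,b}/(x_j-x_{j-1})$. Let a bar denote the antiholomorphic copy of an operator. The first relation in (3.10) gives
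$$
t_1(a)\hat K=a^N\big[\hat K(a+1,b)+\hat K(a-1,b)\big],\qquad\bar t_0(b)\hat K=b^N\big[\hat K(a,b+1)+\hat K(a,b-1)\big].
$$
For generic $z$ these identities hold for the analytically continued distributions, which obey the formal rules of differentiation.

Apply them to a test function $\phi$ on $\mathbb C^N$ supported where all $k_j\ne0$, and pair the result with $\Omega$. Appendix B justifies this pairing. We obtain (3.9), with the polynomials
$$
\tau(a)=\frac{\int\Omega\,P^{-1}t_0(-a)P\phi}{\int\Omega\phi},\qquad\tilde\tau(b)=\frac{\int\Omega\,P^{-1}\bar t_1(-b)P\phi}{\int\Omega\phi}
$$
in the first and second equation. They do not depend on $\phi$, since $T\not\equiv0$.

The reflection $\sigma$ fixes $\Omega$ and turns $P^{-1}\bar t_1P$ into $Pt_1P^{-1}$. Since $P^2=\prod k_j/\bar k_j$, the second relation in (3.10) gives $Pt_1P^{-1}=P^{-1}t_0P$. So $\tilde\tau=\tau$. By (3.7), $\tau$ is real and even.

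Finally, put $\mathsf D=\sum y_j\partial_j$. The coefficient of $a^{N-2}$ in $t_0$ is
$$
-\sum_{i<j}(y_i-y_j)^2\partial_i\partial_j=\mathsf D(\mathsf D+1)-\Big(\sum\partial_j\Big)\Big(\sum y_j^2\partial_j\Big).
$$
The function $\Omega P^{-1}$ is translation invariant and has holomorphic degree $\frac12-N$. The transpose $-\mathsf D-N$ of $\mathsf D$ therefore acts on it as $-\frac12$. This gives the coefficient $-\frac14$. $\bullet$

## 4 Functional relations and integral equations

### 4.1 Behaviour at infinity

Let $\Sigma=\{\operatorname{Re}a>r_0\}\cup\{\operatorname{Re}a>-3,\ |\operatorname{Im}a|>r_0\}$, with $r_0$ large.

**Lemma 3.** *The equation $\varphi(a+1)+\varphi(a-1)=a^{-N}\tau(a)\varphi(a)$ has two solutions, holomorphic in $\Sigma$ and real on the real axis, of the form*
$$
\varphi_k(a)=a^{1/2}(\log a)^k+O\big(|a|^{-3/2}\log^3|a|\big),\qquad k=0,1.
$$
*They satisfy $\varphi_0(a)\varphi_1(a+1)-\varphi_1(a)\varphi_0(a+1)=1$.*

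**Proof.** We have $a^{-N}\tau=2-\frac1{4a^2}+O(a^{-4})$. Hence $\psi_k=a^{1/2}(\log a)^k$ satisfy the equation up to $O(|a|^{-7/2}\log|a|)$, and their Casoratian tends to one.

Write $(\varphi(a),\varphi(a+1))=\sum_k\gamma_k(a)\,(\psi_k(a),\psi_k(a+1))$. The equation becomes $\gamma(a)=(1+\mathcal R(a))\gamma(a+1)$ with a matrix $\mathcal R=O(|a|^{-3}\log^2|a|)$. The product $\prod_{j\ge0}(1+\mathcal R(a+j))$ converges and equals $1+O(|a|^{-2}\log^2|a|)$. Its columns give $\varphi_0$ and $\varphi_1$. Their Casoratian is periodic and tends to one, so it equals one. $\bullet$

**Proposition 5.** *We have $\omega=1$ and $T_m(z)=T_m(-z)=T_{-m}(z)$. The functions $T_m$ satisfy*
$$
T_m(z+\tfrac i2)\,T_m(z-\tfrac i2)=1+T_{m+1}(z)\,T_{m-1}(z). \tag{4.1}
$$
*They are positive on the real axis, except that $T_0$ has a zero of order $N$ at the origin. There is a real constant $A$ such that, uniformly in $m$ and $|\eta|\le1$,*
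$$
T_m(z)=\zeta\,(2\log\zeta+A)+O\big(|\zeta|^{-1}\log^4|\zeta|\big),\qquad\zeta=\sqrt{z^2+m^2/4}\to\infty. \tag{4.2}
$$

**Proof.** By (3.9), for $a,-b\in\Sigma$ we can write
$$
T(a,b)=\sum_{k,l=0}^1c_{kl}\,\varphi_k(a)\,\varphi_l(-b). \tag{4.3}
$$
The coefficients are double Casoratians of $T$ with the $\varphi_k$. They are invariant under integer shifts of $a$ and of $b$, so they depend only on $a$ modulo one. We may evaluate them at large $m$, where $T_m$ has no poles in a wide strip. They are therefore entire and periodic. By Lemma 2 they grow at most polynomially, so they are constants. By (3.7) they are real.

For real $z=\lambda$ we have $-b=\bar a$. With $\theta=\arg a$, formula (4.3) gives
$$
\frac{T_m(\lambda)}{|a|}=c_{00}+(c_{10}+c_{01})\log|a|+i(c_{10}-c_{01})\theta+c_{11}\big(\log^2|a|+\theta^2\big)+O\big(|a|^{-2}\log^4|a|\big).
$$
Impose $T_m(\lambda)=\omega T_{-m}(-\lambda)$ for $m=0,1$ as $\lambda\to+\infty$. The two sides differ by the substitution $\theta\to\theta-\pi$, and $2\theta-\pi=-m/\lambda+O(\lambda^{-3})$.

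If $\omega=-1$, the orders $\log^2\lambda$, $\log\lambda$, $1$ and $1/\lambda$ force all four coefficients to vanish. This contradicts (3.8). So $\omega=1$, and the condition reads
$$
i(c_{10}-c_{01})+c_{11}(2\theta-\pi)=o(1/\lambda).
$$
Thus $c_{10}=c_{01}=:B$ and $c_{11}=0$.

Now (4.3) is symmetric under $a\leftrightarrow-b$, that is, under $z\to-z$. Analytic continuation and (3.7) give the stated symmetries. They also show that each $T_m$ is real on the real and imaginary axes.

Taking a $2\times2$ determinant in (4.3), we find
$$
T(a+1,b+1)\,T(a,b)-T(a+1,b)\,T(a,b+1)=B^2.
$$
This is (4.1) with $B^2$ in place of $1$. Put $m=1$ and $z=0$. Since $T_1(\pm\frac i2)=1$ and $T_0(0)=0$, we get $B^2=1$.

By Proposition 3, $T_1$ has no zeros in the open strip. Following it from $i/2$ to $0$ and then along the real axis, we see that it is positive there. Hence $B=1$, which proves (4.2) with $A=c_{00}$. All $T_m$ are therefore positive for large real $z$, and Proposition 3 gives the remaining assertion. $\bullet$

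Propositions 1 and 5 prove part (i) of the Theorem.

### 4.2 Integral equations

For real $\lambda$ put
$$
Y_m=T_{m+1}T_{m-1}\ge0,\qquad L_m=\log(1+Y_m).
$$
By (4.1), $|T_m(\lambda\pm\frac i2)|^2=1+Y_m$. The function $T_m(z)/(\tanh\frac{\pi z}2)^{N\delta_{m0}}$ therefore has no zeros in the closed strip $|\eta|\le\frac12$. The logarithm of its modulus is harmonic, equals $L_m/2$ on both boundary lines, and grows logarithmically by (4.2). The Poisson formula gives (1.2), and (4.2) gives (1.3).

The same formula at $z=\frac i2-i\varepsilon$ reads
$$
\log T_1\big(\tfrac i2-i\varepsilon\big)=\int\frac{\sin\pi\varepsilon\,\cosh\pi\lambda}{2(\sinh^2\pi\lambda+\sin^2\pi\varepsilon)}\,L_1(\lambda)\,d\lambda.
$$
Since $L_1=O(\lambda^N)$ at the origin, comparison with (3.8) gives (1.4).

Uniqueness follows from a comparison principle. We allow $N=\infty$ in (1.2), meaning that the equation for $m=0$ is replaced by $T_0=0$.

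**Lemma 4.** *Let $T$ and $T'$ be continuous non-negative solutions of (1.2) with parameters $N\le N'\le\infty$, where $N$ is finite. If $\limsup T'_m(\lambda)/T_m(\lambda)\le1$ as $|a|\to\infty$, then $T'\le T$.*

**Proof.** Let $\delta_m=\log(T'_m/T_m)$, extended by continuity with values in $[-\infty,\infty)$. Suppose its supremum $d$ over $m$ and $\lambda$ is positive. Then it is attained. Since $Y'_m\le e^{2d}Y_m$, we have $\log(1+Y_m')-\log(1+Y_m)<2d$ everywhere. As $\int s=\frac12$, equation (1.2) gives $\delta_m<d$ everywhere, a contradiction. $\bullet$

Taking $N'=N$ completes the proof of part (ii).

## 5 The limit of a long chain

Write $x_m=\log T_m$ and $D(\lambda)=\log|\tanh\frac{\pi\lambda}2|$. In this Section a prime denotes $d/d\lambda$.

### 5.1 Estimates uniform in $N$

The constants $T_m=|m|$ solve (1.2) with $N=\infty$. By Lemma 4, the functions $T_m=T_m^{(N)}$ decrease with $N$, and
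$$
|m|\le T_m(\lambda)\le T_m^{(4)}(\lambda)\le\mathrm{const}\cdot(1+|a|)^2. \tag{5.1}
$$

**Lemma 5.** *As $N\to\infty$, $T_m(\lambda)\to|m|$ pointwise. Moreover, for $m\ge3$ and uniformly in $N$,*
$$
|L_m(\lambda)-L_m(0)|\le\mathrm{const}\cdot(1+|\lambda|)^3\,\frac{\log m}{m^2}. \tag{5.2}
$$

**Proof.** For $m\ge2$, equation (1.2) reads $x_m=s*(x_{m+1}+x_{m-1}+l_m)$, where by (5.1)
$$
0\le l_m=\log(1+1/Y_m)\le\log\frac{m^2}{m^2-1}.
$$
Let $p_j$ be the Poisson kernel with Fourier transform $e^{-j|\xi|/2}$, and put
$$
g_{mk}=p_{|m-k|+1}+p_{|m-k|+3}+\dots+p_{m+k-3}.
$$
We claim that
$$
x_m=p_{m-1}*x_1+\sum_{k\ge2}g_{mk}*l_k,\qquad m\ge1. \tag{5.3}
$$
Since $\hat s(\xi)=1/(2\cosh\frac\xi2)$, the right side satisfies the same equations as the left. Their difference $f_m$ therefore obeys $f_m=s*(f_{m+1}+f_{m-1})$ and $f_1=0$. It is also $O(\log(2+m+|\lambda|))$.

Iterate this equation $t$ times. The result is an average over the paths of a simple random walk that have not reached $m=1$. These paths have total probability $O(t^{-1/2})$. So $f_m(\lambda)=O(t^{-1/2}\log t)\to0$, which proves (5.3).

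The decreasing limit of $T^{(N)}$ solves (1.2) with $N=\infty$. Thus it has $x_1=0$ and satisfies (5.3). The same is true of the solution $T_m=|m|$, for which each $l_k$ takes its largest allowed value. Since $g_{mk}\ge0$, the limit is at most $|m|$. By (5.1) it equals $|m|$.

Now differentiate (5.3) twice. We have $\|p_j''\|_1=O(j^{-2})$, $l_k=O(k^{-2})$ and $0\le x_1\le\mathrm{const}\cdot\log(2+|\lambda|)$. The norm $\|g_{mk}''\|_1$ is $O(k/m^2)$ for $k\le m/2$, and $O(1/(1+|m-k|))$ otherwise. Hence
$$
|x_m''(\lambda)|\le\mathrm{const}\cdot m^{-2}\log(m+|\lambda|),\qquad m\ge2.
$$
Finally, $x_m$ is even, and $L_m$ is a 1-Lipschitz function of $x_{m+1}+x_{m-1}$. This gives (5.2). $\bullet$

### 5.2 An exact dilogarithm identity

Let $\mathcal L$ be the Rogers dilogarithm. It satisfies $\mathcal L(x)+\mathcal L(1-x)=\mathcal L(1)=\pi^2/6$ and
$$
2\,d\mathcal L\Big(\frac Y{1+Y}\Big)=\log(1+Y)\,d\log Y-\log Y\,d\log(1+Y). \tag{5.4}
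$$
For even functions $f,g$ put
$$
\mathcal C(f,g)=\int_0^\infty\!\!\int_0^\infty s(\lambda+\mu)f(\lambda)g'(\mu)\,d\lambda\,d\mu=-\int_0^\infty\!\!\int_0^\infty s'(\lambda+\mu)f(\lambda)\big[g(\mu)-g(0)\big]\,d\lambda\,d\mu.
$$

**Proposition 6.** *For every even $N\ge4$,*
$$
2N\int_0^\infty L_1D'\,d\lambda=\sum_{m\in\mathbb Z}\mathcal L\Big(\frac1{1+Y_m(0)}\Big)+\sum_{m\in\mathbb Z}\big[\mathcal C(L_m,L_{m+1})+\mathcal C(L_{m+1},L_m)\big]. \tag{5.5}
$$

**Proof.** Put $\{f,g\}=\int_0^\infty\big[f\,(s*g)'-f'\,(s*g)\big]d\lambda$.

We first check convergence, with $N$ fixed. The integrand of $\{L_m,L_{m\pm1}\}$ is $L_m\Delta'-L_m'\Delta$, where $\Delta=s*L_{m\pm1}-L_m/2$. Formula (4.2) holds in a strip, so it may be differentiated. It gives
$$
L_m=O(\log|a|),\qquad L_m',\ \Delta=O(|a|^{-1}),\qquad\Delta'=O(|a|^{-2}\log^3|a|).
$$
The integrand is thus $O(|a|^{-2}\log^4|a|)$. So the integrals converge, and $\{L_M,L_{M+1}\}\to0$ as $M\to\infty$.

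Next, for $f,g$ among the $L_m$, consider
$$
\int_0^{\lambda_0}d\lambda\int_{\mathbb R}d\mu\;s(\lambda-\mu)\big[f(\lambda)g'(\mu)-g'(\lambda)f(\mu)\big].
$$
The part $0<\mu<\lambda_0$ vanishes by antisymmetry. The part $\mu>\lambda_0$ is $O(\lambda_0^{-1}\log\lambda_0)$. The part $\mu<0$ tends to $-2\mathcal C(f,g)$ as $\lambda_0\to\infty$. Therefore
$$
\{f,g\}+\{g,f\}=-2\mathcal C(f,g)-2\mathcal C(g,f). \tag{5.6}
$$

Now integrate (5.4) for $Y=Y_m$ over $0<\lambda<\infty$, using $Y_m(\infty)=\infty$. Substitute
$$
\log Y_m=N\delta_{|m|,1}D+s*(L_{m+1}+L_{m-1})
$$
and sum over $|m|\le M$. Since $\int_0^\infty(L_1D'-L_1'D)=2\int_0^\infty L_1D'$, we obtain
$$
2\sum_{|m|\le M}\mathcal L\Big(\frac1{1+Y_m(0)}\Big)=4N\int_0^\infty L_1D'+\sum_{m=-M}^{M-1}\big(\{L_m,L_{m+1}\}+\{L_{m+1},L_m\}\big)+2\{L_M,L_{M+1}\}.
$$
Apply (5.6) and let $M\to\infty$. The two series in (5.5) converge by (5.1) and (5.2). $\bullet$

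### 5.3 The Casimir energy

Let $N\to\infty$ in (5.5). By Lemma 5 and the second formula for $\mathcal C$, each term of the last sum tends to zero. By (5.1) and (5.2), these terms are $O(m^{-2}\log^2|m|)$ uniformly in $N$. So the whole sum tends to zero.

In the first sum we have $Y_0(0)\to1$, $Y_{\pm1}(0)=0$, and $Y_m(0)\downarrow m^2-1$ for $|m|\ge2$. Abel's duplication formula gives $\mathcal L(m^{-2})=2\mathcal L(\frac1m)-2\mathcal L(\frac1{m+1})$. Hence $\sum_{m\ge2}\mathcal L(m^{-2})=2\mathcal L(\frac12)=\pi^2/6$, and
$$
\lim_{N\to\infty}2N\int_0^\infty L_1D'\,d\lambda=\Big(\frac12+2+2\Big)\frac{\pi^2}6=\frac92\cdot\frac{\pi^2}6. \tag{5.7}
$$

Since $D'=\pi/\sinh\pi\lambda$, formula (1.4) can be written as
$$
-NE_N=N\int_0^\infty L_1D'\,\coth\pi\lambda\;d\lambda.
$$
On any fixed interval $[0,\lambda_0]$ we have $L_1\le T_0T_2\le\mathrm{const}\cdot\tanh^N\frac{\pi\lambda}2$. This interval therefore contributes $o(1)$, both here and in (5.7). Outside it, $\coth\pi\lambda$ is as close to one as we wish when $\lambda_0$ is large. Hence $-NE_N\to3\pi^2/8$, and the Theorem is proved. $\bullet$

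**Remark 1.** Formula (1.5) has the conformal form $E_N\simeq-\pi vc/(6N)$. A real zero of $T_{\pm1}$ at $\lambda$ would carry the energy $\pi/(2\cosh\pi\lambda)$ and a momentum $p$ with $\sin p=1/\cosh\pi\lambda$. This identifies the velocity as $v=\pi/2$, so that $c=9/2$ as in (5.7). That is the central charge of three bosons and three Majorana fermions. It suggests that long reggeon chains are described by the supersymmetric sigma model on hyperbolic three-space, in analogy with the bosonic model proposed for fishnets in [10]. We have not proved this identification.

**Remark 2.** The numerical values of $N(j_N-1)/\bar\alpha_s$ in [7] are $2.70$ for $N=4$ and $2.37$ for $N=6$, while the limit is $3\pi^2/16\approx1.85$. We expect the approach to be logarithmic. A heuristic continuum treatment of (4.1) suggests the value $\frac{\pi^2}{16}\big(3+\frac1{\log N}+\dots\big)$. The second term is a conjecture.

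## Appendix A: Proof of Lemma 1

When estimating $h_j$, we fix translations and dilatations by two points other than $y_j$. Then $h_j$ acts in $L^2(d^2y_j)$, with the other points as parameters.

*Cutoffs.* Let $\chi\in C_c^\infty(\mathbb R)$ equal one near zero. Put $\chi_t=\prod\chi\big(t^{-1}\log(|y_i-y_l|/|k_1|)\big)$. The product runs over neighbouring pairs and, if required, the pair $(0,n)$. The kernel of $[h_j,\chi_t]$ is bounded by
$$
\frac{\mathrm{const}}t\sum_x\frac1{|y_j-y_j'|^2}\,\Big|\log\frac{|y_j'-x|}{|y_j-x|}\Big|,
$$
where $x$ runs over the other points. The Schur test with $|y_j-x|^{-1}$ gives $\|[H,\chi_t]\|=O(1/t)$. Hence, if $f$ lies in the domain of the adjoint of $H|_{\mathcal D_\nu}$, then $\chi_tf\to f$ in the graph norm.

*Smoothing.* Let $r^2=\sum|k_j|^2$, and let $\Phi_{j,w}$ be the substitution $y_j\to y_j+wr$. The cosine in (2.2) is $1+O(|w|^2)$ for small jumps. So, on functions supported in a fixed compact subset of $\mathbb S\setminus\mathcal Z$, and for small $\delta$,
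$$
H=\sum_j\int_{|w|<\delta}\frac{d^2w}{\pi|w|^2}\,(1-\Phi_{j,w})+\text{a bounded operator}. \tag{A.1}
$$
On $\mathbb S$, the operator $\Phi_{j,w}$ is composition with a diffeomorphism followed by multiplication by a smooth weight. Both are within $O(|w|)$ of the identity in $C^2$.

For a Friedrichs mollifier $F_\epsilon$ this implies $\|[F_\epsilon,\Phi_{j,w}]\|=O(|w|)$ uniformly in $\epsilon$. The commutator also tends to zero strongly as $\epsilon\to0$. By dominated convergence in (A.1), $F_\epsilon\chi_tf\to\chi_tf$ in the graph norm. This proves essential self-adjointness on both domains. Formula (A.1) also shows that $H$ is bounded from $H^1$ functions with fixed support to $L^2$.

*Lower bound.* In the plane, Kato's inequality $(-\Delta)^{1/2}\ge c_0|y-x|^{-1}$ holds with $c_0>0$ [14]. Add it for $x=y_{j-1}$ and $x=y_{j+1}$, and use the operator monotonicity of the logarithm. This gives $\Lambda_j\ge-2\log\min(|k_{j-1}|,|k_j|)-\mathrm{const}$. Hence
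$$
H\ge\sum_j\big|\log|k_j/k_{j-1}|\big|-\mathrm{const}. \tag{A.2}
$$

*Compactness.* By (A.2), a set bounded in the form norm is uniformly approximated by its cutoffs $\chi_tu$. These remain bounded in the form norm. For such cut-off functions $u$, formula (A.1) bounds $\int_{|w|<\delta}\|u-\Phi_{j,w}u\|^2\,d^2w/|w|^2$.

Let $A_j$ be the average of $\Phi_{j,w}$ over $\epsilon<|w|<\delta$ with weight $|w|^{-2}$. Then $\|u-A_1\cdots A_Nu\|^2=O(1/|\log\epsilon|)$ uniformly. The displacements of the $N$ vertices span the tangent space of $\mathbb S$. So $A_1\cdots A_N$ has a bounded kernel and is compact. The set is therefore precompact, and the resolvent is compact. $\bullet$

## Appendix B: Proof of Lemma 2

*Boundedness.* We have $|K|=\prod\mu_j(y_j)$, where $\mu_j(y)=|x_j-y|^{-1-2\eta}|x_{j-1}-y|^{-1+2\eta}$. Choose $0<\beta<1-2|\eta|$ and put $p=2/(2-\beta)$. Then $\|\mu_j\|_p=\mathrm{const}\cdot|x_j-x_{j-1}|^{-\beta}$.

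Let $F(y)=\prod|k_j|^{-\beta}$. Apply the Schwarz inequality to the products over odd and even links, and then the Hardy–Littlewood–Sobolev inequality:
$$
(|K|F)(x)\le\prod_j\Big(\iint\frac{\mu_j(y)\,\mu_{j+1}(y')}{|y-y'|^{2\beta}}\Big)^{1/2}\le\mathrm{const}\prod_j\|\mu_j\|_p=\mathrm{const}\cdot F(x).
$$
The transposed kernel satisfies the same bound. By the Schur test, $|K|$ is bounded on $L^2$ of configurations modulo translations.

To pass to $\mathcal H_0$, cut off non-negative $u,v\in\mathcal H_0$ to $1<r<e^t$. Divide the resulting bound by $t$ and let $t\to\infty$. Monotone convergence gives the bound on $\mathcal H_0$.

*Averaging.* For a function $\phi$ on $\mathbb C^N$ put
$$
(M\phi)(y)=\int d^2x\int_0^\infty dt\;t^{N-2}\,\phi(ty+x),
$$
so that $\langle v,M\phi\rangle=\int_{\mathbb C^N}\bar v\phi$. Every $u\in\mathcal D_0$ equals $M\phi$ for a test function $\phi$ supported where all $k_j\neq0$. For $|\eta|<\frac12$ we have $QM\phi=MQ\phi$.

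For small $\delta>0$, the map $M$ is bounded into $\mathcal H_0$ on functions dominated by
$$
\mathcal B(y)=\prod_j(1+|y_j|)^{-2}\big(1+|k_j|^{-\delta}\big).
$$
To see this, take $\varrho=\min(r,1)^\delta\prod(1+|y_j|)^{-3/2}$. Integration over translations gives
$$
\int|v|^2\varrho\le\mathrm{const}\cdot\|v\|^2\int_0^\infty\frac{\min(r,1)^\delta}{1+r}\,\frac{dr}r.
$$
Also $\int\mathcal B^2/\varrho<\infty$. The Schwarz inequality now proves the claim.

*Continuation.* The test function $P\phi$ is a rapidly convergent sum of products $\prod\phi_j(y_j)$ of test functions supported in a fixed disc. For one such product, $K$ gives $\prod_jI_j(x_j,x_{j-1})$, where
$$
I_j(x,x')=\int\frac{d^2y}\pi\,[x-y]^{a-1,b}\,[x'-y]^{-a-1,-b}\,\phi_j(y).
$$
For $x\ne x'$, Taylor subtraction at the two singular points continues $I_j$ in $z$. The continuation has simple poles at the points listed in Lemma 2. In a horizontal strip, away from the poles, there is an exponent $d$ such that
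$$
|I_j|\le\mathrm{const}\cdot(1+|z|)^d\,(1+|x|)^{-1-2\eta}(1+|x'|)^{-1+2\eta}\big(1+\log_+|x-x'|^{-1}\big).
$$
Only the case of small $|x-x'|$ needs comment. The disc $|y-x|<3|x-x'|$ gives a bounded contribution after rescaling, because the total degree of the kernel is $-2$. Outside this disc the integrand is $O(|y-x|^{-2})$, which gives the logarithm.

The exponents $\pm2\eta$ cancel in the cyclic product. So $Q\phi$ is dominated by $\mathcal B$ times a polynomial in $|z|$. Applying $M$ gives the continuation and the growth bound.

Finally, at $(a,b)=(\varepsilon,\varepsilon-1)$ the two factors in (3.1) are $|w|^{-2+2\varepsilon}$ and $|w|^{-2\varepsilon}e(w)^{-2}$. Convolution with $\varepsilon|w|^{-2+2\varepsilon}/\pi$ is the operator
$$
\frac{\Gamma(1+\varepsilon)}{\Gamma(1-\varepsilon)}\Big(-\frac\Delta4\Big)^{-\varepsilon}=1-\varepsilon\Lambda+O(\varepsilon^2).
$$
The vector $\varepsilon^NQu$ is holomorphic at $\varepsilon=0$, so its Taylor coefficients can be computed pointwise. At order zero the phases cancel. At first order they conjugate $\Lambda_j$ by $U_j$, and the second factors contribute $-\varepsilon\sum\log|k_j|^2$. This is (3.3). $\bullet$
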